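\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\tilde\angle}
\newcommand{\len}{\operatorname{length}}
\newcommand{\PP}{\mathscr P_2}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Alexandrov spaces admit Nash embeddings]{Alexandrov spaces of any dimension\\ admit Nash embeddings into Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

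\begin{abstract}
We prove that every separable Alexandrov space with curvature bounded below has a topological embedding into Hilbert space that preserves the length of every rectifiable curve. Neither finite dimensionality nor local compactness is assumed. A proper Alexandrov space is moreover isometric to a closed subset of Hilbert space with its induced length metric, and its $2$-Wasserstein space also embeds with preservation of all lengths. Such embeddings imply universal infinitesimal Hilbertianity. We show that the converse fails, even for spaces whose tangents split along every curve.
\end{abstract}
\maketitle

\section{Introduction}

A map between metric spaces is a \emph{path isometry} if it preserves the length of every curve. By the theorem of Nash \cite{Nash}, every Riemannian manifold has a path isometric embedding into a Euclidean space, while a normed plane has one only if it is Euclidean. The existence of such an embedding is therefore a strong way of saying that a metric space is Riemannian. It makes sense for singular and for infinite dimensional spaces, and it involves no reference measure.

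An analytic way of saying this is \emph{universal infinitesimal Hilbertianity} (UIH): the Sobolev space $W^{1,2}(X,\mu)$ is Hilbert for every boundedly finite Radon measure $\mu$ on $X$. N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS} proved that UIH holds whenever the blow-ups of curves split off a line. This applies to all \emph{Alexandrov spaces}, by which we mean complete length spaces with curvature bounded below, of finite or infinite dimension. For each $\mu$, they also embedded the tangent module of an Alexandrov space into a bundle of Hilbert spaces. It is natural to ask whether there is one geometric object behind these statements: does the space itself embed into Hilbert space?

\begin{definition}
A topological embedding $F\colon X\to\ell^2$ of a metric space is \emph{arcwise isometric} if $\len(F\circ\gamma)=\len(\gamma)$ for every rectifiable curve $\gamma$ in $X$. It is \emph{path isometric} if this holds for every continuous curve.
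\end{definition}

These are the weak path isometries and the path isometries of \cite{Pet}. If $X$ is a length space, a path isometric embedding is an isometry onto $F(X)$ with its induced length metric.

The known constructions start from smooth or polyhedral data. They cover Riemannian manifolds \cite{Nash,Gro}, increasing limits of Riemannian metrics on a manifold, such as sub-Riemannian metrics \cite{Pet,LeD}, and compact inverse limits of Euclidean polyhedra of bounded dimension \cite{Pet,Min}. A finite dimensional Alexandrov space carries a Riemannian tensor outside a null set \cite{OS}, but that tensor does not see the curves inside the null set. In infinite dimension there is no canonical notion of null set, balls need not be compact, and tangent cones need not be length spaces \cite{Halb}. Our main result requires none of these properties.

\begin{theorem}\label{thm:main}
Let $X$ be a separable Alexandrov space.
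\begin{itemize}
\item[(i)] $X$ has an arcwise isometric embedding into $\ell^2$.
\item[(ii)] If $X$ is proper, it has a path isometric embedding into $\ell^2$ with closed image.
\end{itemize}
\end{theorem}

Part (i) applies, for instance, to the space of persistence diagrams \cite{TMMH} and to the completion of Sturm's space of metric measure spaces \cite{St23}. It also applies to the Wasserstein space $\PP(X)$ over any separable Alexandrov space of non-negative curvature \cite{St06}. If $X$ has negative curvature somewhere, $\PP(X)$ is not an Alexandrov space. The next theorem covers this case when $X$ is proper, and gives the stronger conclusion.

\begin{theorem}\label{thm:wass}
Let $X$ be a complete separable length space with a path isometric embedding $F\colon X\to\ell^2$. Suppose that $F(X)$ is closed and that $d(\cdot,x_0)\le C(1+|F|)$ for some $x_0\in X$ and $C>0$. Then $(\PP(X),W_2)$ has a path isometric embedding into $\ell^2$. The hypotheses hold if $X$ is a proper Alexandrov space or a separable Hilbert space.
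\end{theorem}

Since $X$ sits isometrically in $\PP(X)$, a compact length space has a path isometric embedding exactly when its Wasserstein space has one. One cannot hope to preserve distances in place of lengths, even roughly, as $\PP(\R^3)$ has no coarse embedding into Hilbert space \cite{ANN}. The relation with UIH is as follows.

\begin{proposition}\label{prop:uih}
A complete separable length space with an arcwise isometric embedding into $\ell^2$ is UIH. The converse fails: there is a proper geodesic space which is infinitesimally curve-splitting, hence UIH, and has no such embedding.
\end{proposition}

Thus, for separable spaces, Theorem \ref{thm:main} strengthens the Alexandrov case of \cite[Corollary 1.4]{NPS}, and it is not a consequence of the splitting property used there.

\begin{remark}{\rm
We do not know whether part (ii), or just the preservation of infinite lengths, extends to all non-proper Alexandrov spaces. Our method uses lower bounds on sectional curvature, and we make no claim about ${\rm RCD}(K,\infty)$-spaces.
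\fr}\end{remark}

The proof has two steps. In Section \ref{sec:nash} we use Nash's twist to realize any \emph{lower semicontinuous} Riemannian metric on a subset of $\R^\N$ by an embedding. This is an infinite dimensional counterpart of the increasing limits in \cite{Pet,LeD}. In Section \ref{sec:alex} we construct such a metric on $X$, in distance coordinates, which gives the correct speed along every rectifiable curve. It is assembled from strainers in the sense of \cite{BGP}. Infinitely many strainers of different qualities are needed at one point, and the good ones must not be spoiled by the poor ones. Lemma \ref{lem:psd} shows that the errors fit into a diagonal matrix, in which each strainer pays only for its own quality. The order in which strainers are added is governed by a priority rule of the kind used in recursion theory, and this replaces compactness. The main results are deduced in Section \ref{sec:proofs}, and the counterexample is in Appendix \ref{app}.

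\section{Preliminaries}

\subsection{Coordinates and superposition}
We give $\R^\N$ the product topology. Its dual is the space $c_{00}$ of finitely supported sequences, with pairing $\xi\cdot w=\sum_i\xi_iw_i$. We write $\|w\|=\sup_i|w_i|$. A function on $\R^\N$ is \emph{cylindrical} if it is a smooth function of finitely many coordinates.

Let $X$ be a complete separable metric space. By \emph{coordinates} on $X$ we mean a sequence $\Phi=(f_i)$ of $1$-Lipschitz functions that contains $\dist_q=d(\cdot,q)$ for all $q$ in a dense set. Then $\Phi\colon X\to\R^\N$ is a topological embedding and $\|\Phi(x)-\Phi(y)\|=d(x,y)$. We identify $X$ with $\Phi(X)$, and write $\gamma'=(\Phi\circ\gamma)'$ for the coordinatewise derivative of a curve. The metric speed of an absolutely continuous curve is $\|\gamma'\|$ a.e., see \cite[Theorem 1.1.2]{AGS}.

We use the superposition principle in $\R^\N$ of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}. Suppose that probability measures $(\mu_t)_{t\in[0,1]}$ solve $\partial_t\mu_t+{\rm div}(c_t\mu_t)=0$ against bounded cylindrical functions with bounded derivatives, and that each component of $c$ is in $L^1(\d t\,\d\mu_t)$. Then $(\mu_t)$ are the marginals of a measure on curves with absolutely continuous coordinates solving $\gamma_t'=c_t(\gamma_t)$ a.e.

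\begin{lemma}\label{lem:super}
Let $Q\colon X\times\R^\N\to[0,\infty]$ be Borel and $2$-homogeneous in the second variable. Suppose $Q_{\gamma}(\gamma')=\|\gamma'\|^2$ a.e.\ along every absolutely continuous curve in $X$. Let $\nu$ be a finite measure and $\sigma$ a finite signed measure on $X$. Let $V\colon X\to\R^\N$ be Borel, with $\|V\|\in L^1(\nu)$ and
\[
\int\d\varphi(V)\,\d\nu=\int\varphi\,\d\sigma
\]
for all bounded cylindrical $\varphi$ with bounded derivatives. Then $Q_x(V(x))=\|V(x)\|^2$ for $\nu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
The measures $\mu_t=\nu+(1-t)\sigma^-+t\sigma^+$ have constant mass, and they solve the continuity equation with $c_t=\frac{\d\nu}{\d\mu_t}V$. Apply the superposition principle. Almost every resulting curve lies in $X$ at rational times and satisfies $\int_0^1\|\gamma_t'\|\,\d t<\infty$. Since $X$ is complete, it is an absolutely continuous curve in $X$. Hence $Q(c_t)=\|c_t\|^2$ holds $\d t\,\d\mu_t$-a.e. We conclude by homogeneity, because $\frac{\d\nu}{\d\mu_t}>0$ holds $\nu$-a.e.
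\end{proof}

\subsection{Alexandrov spaces}\label{sec:prelim-alex}
Our reference is \cite{AKP}. Let $X$ be a separable Alexandrov space with at least two points. We may assume that the lower curvature bound $\kappa$ is negative. We denote by $\ca_x(p,q)$ the $\kappa$-comparison angle at $x$, which is defined and continuous where $p,q\ne x$.

Since $X$ need not be geodesic, we take directions in an ultrapower of $X$. This is a geodesic Alexandrov space with the same curvature bound, and it contains $X$. We write $T_x$ for its tangent cone at $x\in X$, with $\langle u,z\rangle=|u||z|\cos\angle(u,z)$. For $q\neq x$, let $\uparrow_x^q\subset T_x$ be the non-empty set of unit directions of geodesics from $x$ to $q$. We need four standard facts.
\begin{itemize}
\item[(A1)] If $u\in\,\uparrow_x^p$ and $z\in\,\uparrow_x^q$, then $\angle(u,z)\ge\ca_x(p,q)$. Moreover, $\ca_x(p,q)$ does not decrease when $p$ moves towards $x$ along a geodesic.
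\item[(A2)] Angles satisfy the triangle inequality. The three angles between three directions sum to at most $2\pi$, and hence so do three comparison angles at one point.
\item[(A3)] (Lang--Schroeder--Sturm \cite{LS,St99}) $\sum_{i,j}\lambda_i\lambda_j\langle z_i,z_j\rangle\ge0$ for all $z_i\in T_x$ and $\lambda_i\ge0$.
\item[(A4)] (Plaut \cite[Theorem 8.11]{AKP}) The points joined to a given point by a geodesic in $X$ are dense in $X$.
\end{itemize}
If $u,\bar u$ are unit vectors with $\angle(u,\bar u)\ge\pi-\delta$, then (A2) gives $|\angle(u,z)+\angle(\bar u,z)-\pi|\le\delta$. Therefore
\begin{equation}\label{eq:opp}
|\langle u,z\rangle+\langle\bar u,z\rangle|\le\delta|z|\quad\text{for all }z\in T_x.
\end{equation}

Fix a countable dense set $D=\{q_1,q_2,\dots\}$ and the coordinates $\Phi=(\dist_{q_i})$. We write $w_q$ for the coordinate of $w\in\R^\N$ that corresponds to $q\in D$.

\begin{definition}
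A vector $w\in\R^\N$ with $\|w\|=1$ is a \emph{unit tangent} at $x\in X\setminus D$ if there is a unit speed curve $\gamma$ with $\gamma_0=x$, $\gamma'_0=w$ and $d(\gamma_h,\gamma_{-h})/2h\to1$ as $h\downarrow0$.
\end{definition}

If $w$ is a unit tangent, so is $-w$. For every unit speed curve, $\gamma'_t$ is a unit tangent at $\gamma_t$ for a.e.\ $t$, by metric differentiability \cite{Kir}. For $\gamma$ as in the definition and $q\in D$, the cosine law gives, as $h\downarrow0$,
\begin{equation}\label{eq:limits}
\ca_x(\gamma_h,\gamma_{-h})\to\pi,\qquad\ca_x(\gamma_{\pm h},q)\to\arccos(\mp w_q).
\end{equation}
Pick $e_h\in\,\uparrow_x^{\gamma_h}$ and $\bar e_h\in\,\uparrow_x^{\gamma_{-h}}$. The three limits in \eqref{eq:limits} sum to $2\pi$, so (A1) and (A2) yield
\begin{equation}\label{eq:first-var}
\angle(e_h,\bar e_h)\to\pi,\qquad\langle u,e_h\rangle\to-w_q\quad\text{for every }u\in\,\uparrow_x^q.
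\end{equation}

\section{Embeddings via lower semicontinuous metrics}\label{sec:nash}

In this section $S$ is an arbitrary subset of $\R^\N$.

\begin{definition}\label{def:riem}
A \emph{Riemannian metric} on $S$ is a lower semicontinuous function $Q\colon S\times\R^\N\to[0,\infty]$ with the following properties.
\begin{itemize}
\item[(a)] Each $Q_x$ is $2$-homogeneous and satisfies the parallelogram law.
\item[(b)] There are constants $b_i>0$ such that $Q_x(w)\ge b_iw_i^2$ for all $x,w,i$.
\end{itemize}
For a curve $\gamma$ in $S$ with absolutely continuous coordinates we set $L_Q(\gamma)=\int Q_{\gamma_t}(\gamma_t')^{1/2}\,\d t$.
\end{definition}

For $\xi\in c_{00}$ let $N_x(\xi)=\max\{\xi\cdot w:Q_x(w)\le1\}$. This is the dual norm of a functional on the inner product space $\{Q_x<\infty\}$, so $N_x^2$ is a quadratic form on $c_{00}$. The sets $\{Q_x\le1\}$ are closed, convex and contained in one compact box. Consequently $N$ is upper semicontinuous on $S\times\R^n$ for every $n$, and the bipolar theorem gives
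\begin{equation}\label{eq:dual}
Q_x(w)=\sup_{\xi\in c_{00}}\big(2\,\xi\cdot w-N_x(\xi)^2\big).
\end{equation}

\begin{theorem}\label{thm:realize}
Let $Q$ be a Riemannian metric on $S$. There are cylindrical functions $F_j$, with $F_1$ a positive multiple of $x_1$, such that $F=(F_j)$ is a topological embedding of $S$ into $\ell^2$ and
\begin{equation}\label{eq:pullback}
\sum_j\big(\d_xF_j(w)\big)^2=Q_x(w)\quad\text{for all }x\in S,\ w\in\R^\N.
\end{equation}
Every curve $\gamma$ in $S$ with absolutely continuous coordinates satisfies $\len(F\circ\gamma)=L_Q(\gamma)$. Every curve $\gamma$ in $S$ with $\len(F\circ\gamma)=l<\infty$ is a monotone reparametrization of a curve $\tilde\gamma\colon[0,1]\to S$ with Lipschitz coordinates and $Q_{\tilde\gamma}(\tilde\gamma')=l^2$ a.e.
\end{theorem}

\begin{proof}
We construct $F$ in blocks $g_1,g_2,\dots$. Each block is a countable family of cylindrical functions, only finitely many of which are non-zero near any given point of $S$. Let $P^k$ be the sum of the squared differentials of the functions in the first $k$ blocks, with $P^0=0$. We shall maintain $P^k\le(1-2^{-k})Q$ on $S$.

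Suppose $P=P^{k-1}$ has been constructed. Put $\theta=1-2^{1-k}$ and $\tau=2^{-k-2}$. Fix $p\in S$, and choose $n\ge k$ such that $P$ involves only $w_1,\dots,w_n$ near $p$. Write $P_p(w)=|Mw|^2$ for a matrix $M$. The inequality $P_p\le\theta Q_p$ gives $N_p(M^Te)^2\le\theta|e|^2$ for all $e$. Hence, for small $\eta\in(0,1/k)$, the positive definite form $\Gamma=N_p^2+\eta|\cdot|^2$ on $\R^n$ satisfies $\Gamma(M^Te)\le(\theta+\tau)|e|^2$. Its dual form
\[
A(w)=\sup_{\xi\in\R^n}\big(2\,\xi\cdot w-\Gamma(\xi)\big)
\]
then satisfies $P_p\le(\theta+\tau)A$. So $B=(\theta+\tau)A-P_p$ is a sum of $n$ squares $(\xi_l\cdot w)^2$, with $\xi_l\in\R^n$.

For $x\in S$ near $p$ we have $N_x^2\le\Gamma$ on $\R^n$, by upper semicontinuity. Thus $A\le Q_x$ by \eqref{eq:dual}. We also have $|P_x-P_p|\le\tau A$ near $p$. Therefore $p$ has a neighbourhood $V\subset\R^\N$, of diameter less than $1/k$ in a fixed compatible metric, such that
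\begin{equation}\label{eq:local}
\theta A\le P_x+B\le(\theta+2\tau)Q_x\quad\text{for }x\in V\cap S.
\end{equation}

Choose a cylindrical $\vartheta\colon\R^\N\to[0,\pi/2]$ with bounded derivatives, supported in $V$ and equal to $\pi/2$ near $p$. The interiors of countably many of the sets $\{\vartheta=\pi/2\}$ cover $S$. Index the corresponding objects by $i$, and put $\chi_i=\sin\vartheta_i\prod_{j<i}\cos\vartheta_j$. This family is locally finite near $S$, and $\sum_i\chi_i^2=1$ there. Let $h_1(s)=s$, and $h_k=\arctan$ for $k\ge2$. The block $g_k$ consists of $\lambda_0h_k(x_k)$ and of the twists
\[
\lambda_i\chi_i(x)\cos\frac{\xi_{il}\cdot x}{\lambda_i},\qquad\lambda_i\chi_i(x)\sin\frac{\xi_{il}\cdot x}{\lambda_i},\qquad i\ge1,\quad l\le n_i .
\]
Then
\[
P^k_x(w)=\sum_i\chi_i(x)^2\big(P_x(w)+B_i(w)\big)+\Big[\lambda_0^2h_k'(x_k)^2w_k^2+\sum_in_i\lambda_i^2\big(\d_x\chi_i(w)\big)^2\Big].
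\]
Each $\chi_i$ is cylindrical with bounded derivatives. By Definition \ref{def:riem}(b), we can choose $\lambda_0,\lambda_1,\ldots>0$ so small that the bracket is at most $2\tau Q_x(w)$. We also arrange that the block has $\ell^2$-norm at most $2^{-k}$, leaving aside the function $\lambda_0x_1$ when $k=1$. Now \eqref{eq:local} gives
\[
\theta\sum_i\chi_i^2A_i\le P^k\le(1-2^{-k})Q,
\]
which completes the induction.

Fix $x\in S$ and $\xi\in c_{00}$. For large $k$, whenever $\chi_i(x)\ne0$ we have
\[
A_i(w)\ge2\,\xi\cdot w-N_{p_i}(\xi)^2-|\xi|^2/k,
\]
and $p_i$ is within distance $1/k$ of $x$. Upper semicontinuity gives $\lim_kP_x^k(w)\ge2\,\xi\cdot w-N_x(\xi)^2$. Together with \eqref{eq:dual}, this proves \eqref{eq:pullback}.

The map $F$ is a uniform limit of continuous maps on $S$. Its inverse is continuous because a multiple of each $h_k(x_k)$ is among its components. The length of a curve in $\ell^2$ is the supremum of the lengths of its finite dimensional coordinate projections, so \eqref{eq:pullback} yields the length formula. Finally, if $F\circ\gamma$ is rectifiable, parametrize it on $[0,1]$ with constant speed and pull it back by $F$. The functions $h_k(\tilde\gamma_k)$ are Lipschitz, hence so are the coordinates of $\tilde\gamma$. The length formula on subintervals gives $Q_{\tilde\gamma}(\tilde\gamma')=l^2$ a.e.
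\end{proof}

\section{Riemannian metrics on Alexandrov spaces}\label{sec:alex}

We work in the setting of Section \ref{sec:prelim-alex}. Our aim is a Riemannian metric on $X\subset\R^\N$ that equals $1$ on every unit tangent. Set
\[
\eps_1=10^{-4},\qquad\eps_{n+1}=\delta_n=\eps_n^3.
\]

\subsection{Almost opposite vectors}
Gram matrices in $T_x$ need not be positive semidefinite, since (A3) only allows non-negative coefficients. A negative coefficient can be removed by passing to an almost opposite vector. Doing so term by term would create an error $\delta_m|\xi_m\xi_n|$ between a poor vector $u_m$ and a good vector $u_n$, and this is too large for us. The next lemma avoids such terms.

\begin{lemma}\label{lem:psd}
Let $I\subset\N$ be finite. For $n\in I$, let $u_n,\bar u_n\in T_x$ have norm at most $1$ and satisfy \eqref{eq:opp} with $\delta=\delta_n$. Then
\[
\sum_{m,n\in I}\xi_m\xi_n\langle u_m,u_n\rangle+\sum_{n\in I}\eps_n\xi_n^2\ge0\quad\text{for all }\xi\in\R^I.
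\]
\end{lemma}

\begin{proof}
By adding zero vectors we may assume $I=\{1,\dots,M\}$. Extend $\langle\cdot,\cdot\rangle$ bilinearly to formal linear combinations of vectors of norm at most $1$. If $\lambda$ is such a combination with non-negative coefficients, let $|\lambda|_1$ be their sum. We prove, by downward induction on $k$, that
\begin{equation}\label{eq:ind}
\langle\lambda+\xi,\lambda+\xi\rangle+\sum_{n\ge k}\eps_n\xi_n^2+\eps_k|\lambda|_1^2\ge0
\end{equation}
for all such $\lambda$ and all $\xi=\sum_{n\ge k}\xi_nu_n$. The case $k=M+1$ follows from (A3), and the case $k=1$, $\lambda=0$ is the lemma.

Assume \eqref{eq:ind} for $k+1$. Write $\xi=\xi_ku_k+\zeta$ and put
\[
s=|\xi_k|,\quad L=|\lambda|_1+s,\quad\delta=\delta_k=\eps_{k+1},\quad\eta=\sqrt{6\delta},\quad W=\langle\lambda+\xi,\lambda+\xi\rangle+\sum_{n>k}\eps_n\xi_n^2 .
\]
Since $L^2\le2(|\lambda|_1^2+s^2)$ and $26\eta\le\eps_k$, it suffices to show that $W\ge-13\eta L^2$. If $\xi_k\ge0$, we absorb $\xi_ku_k$ into $\lambda$ and get $W\ge-\delta L^2$.

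Suppose $\xi_k=-s<0$. Let $\lambda'=\lambda+s\bar u_k$ and $\sigma=u_k+\bar u_k$, so that $\lambda+\xi=\lambda'+\zeta-s\sigma$ and $|\lambda'|_1=L$. By the induction hypothesis, the number $\langle\zeta,\zeta\rangle+\sum_{n>k}\eps_n\xi_n^2$ is non-negative. Call it $A^2$, with $A\ge0$. By \eqref{eq:opp} and (A3),
\[
|\langle\lambda',\sigma\rangle|\le\delta L,\qquad0\le\langle\sigma,\sigma\rangle\le2\delta,\qquad0\le\langle\lambda',\lambda'\rangle\le L^2.
\]
Apply the induction hypothesis to the pairs $(\sigma,t\zeta)$ and $(\lambda',t\zeta)$, for all $t\in\R$. The discriminants give
\[
|\langle\sigma,\zeta\rangle|\le\eta A,\qquad|\langle\lambda',\zeta\rangle|\le2AL.
\]
Consequently
\[
W\ge P-2\delta L^2-2\eta AL,\qquad\text{where }P=\langle\lambda',\lambda'\rangle+2\langle\lambda',\zeta\rangle+A^2 .
\]
If $A\ge6L$, then $P\ge A^2-4AL\ge2AL$, so $W\ge-2\delta L^2$. If $A<6L$, we use $P\ge-\delta L^2$, which is the induction hypothesis for $(\lambda',\zeta)$. This gives $W\ge-(3\delta+12\eta)L^2\ge-13\eta L^2$.
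\end{proof}

\subsection{Records}
To each even $n$ assign a pair $(a_n,r_n)\in D\times\{1,\frac12,\frac13,\dots\}$, so that every pair occurs infinitely often. Let $c_n=1$ for even $n$ and $c_n=\delta_n$ for odd $n$. An even index will stand for a strainer that points roughly towards $a_n$. An odd index will stand for an arbitrary distance function with a very small weight.

\begin{definition}
A \emph{record} $R$ on a non-empty open set $U\subset X$ consists of a finite set $I\subset\N$, points $p_n\in D$ for $n\in I$, points $\bar p_n\in D$ for even $n\in I$, and a symmetric matrix $(G_{mn})_{m,n\in I}$ with $G_{nn}=c_n^2$. These must satisfy:
\begin{itemize}
\item[(R1)] For even $n\in I$ and $x\in U$, the following angles are defined and
\[
\ca_x(p_n,\bar p_n)>\pi-\delta_n,\qquad\ca_x(\bar p_n,a_n)>\pi-r_n.
\]
\item[(R2)] For $x\in U\setminus D$, distinct $m,n\in I$, and all $u_m\in c_m\!\uparrow_x^{p_m}$ and $u_n\in c_n\!\uparrow_x^{p_n}$,
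\[
|\langle u_m,u_n\rangle-G_{mn}|\le\eps_m\eps_n .
\]
\end{itemize}
A record on $V\subset U$ \emph{extends} $R$ if its index set contains $I$ and its data on $I$ are those of $R$.
\end{definition}

With $R$ we associate the forms
\[
\Gamma_R(\xi)=\sum_{m,n\in I}G_{mn}\xi_m\xi_n+3\sum_{n\in I}\eps_n\xi_n^2,\qquad Q_R(w)=\sup_{\xi\in\R^I}\Big(2\sum_{n\in I}\xi_nc_nw_{p_n}-\Gamma_R(\xi)\Big).
\]

\begin{lemma}\label{lem:form}
$Q_R$ is a finite non-negative quadratic form in finitely many coordinates, and it does not decrease when $R$ is extended. It satisfies
\begin{equation}\label{eq:lower}
Q_R(w)\ge\beta_nw_{p_n}^2\quad\text{for }n\in I,\qquad\text{where }\beta_n=\frac{c_n^2}{c_n^2+3\eps_n}.
\end{equation}
Moreover, $Q_R(w)\le1$ for every unit tangent $w$ at a point of $U$.
\end{lemma}

\begin{proof}
Monotonicity and \eqref{eq:lower} follow by restricting the supremum. The set $U\setminus D$ is non-empty, as $X$ is a length space. Take $x$ in it and $u_n\in c_n\!\uparrow_x^{p_n}$. Take $\bar u_n\in\,\uparrow_x^{\bar p_n}$ for even $n$, and $\bar u_n=0$ for odd $n$. By (R1), (A1) and \eqref{eq:opp}, Lemma \ref{lem:psd} applies. Let $E(\xi)\ge0$ be the expression in that lemma. By (R2) and the inequality $(\sum\eps_n|\xi_n|)^2\le\sum\eps_n\xi_n^2$,
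\[
\Gamma_R(\xi)\ge E(\xi)+\sum\eps_n\xi_n^2 .
\]
Thus $\Gamma_R$ is positive definite, and $Q_R$ is a finite quadratic form.

Now let $w$ be a unit tangent at $x$, and fix $M>\max I$. For small $h$, by \eqref{eq:first-var}, we can add the pair $(e_h,\bar e_h)$ to the family in Lemma \ref{lem:psd}, with index $M$. The Cauchy--Schwarz inequality for the resulting semidefinite form reads
\[
\Big(\sum\xi_n\langle u_n,e_h\rangle\Big)^2\le(1+\eps_M)E(\xi).
\]
Let $h\to0$ and then $M\to\infty$. By \eqref{eq:first-var} we get $(\sum\xi_nc_nw_{p_n})^2\le\Gamma_R(\xi)$ for all $\xi$, that is, $Q_R(w)\le1$.
\end{proof}

Let $R$ be a record on $U$, and let $y\in U$. We say that $n\notin I$ \emph{can be inserted at $y$} if $R$ extends to a record with index set $I\cup\{n\}$ on a neighbourhood of $y$. An odd $n>\max I$ can always be inserted, with any $p_n\in D$ and with $G_{mn}=0$ for $m\ne n$, because $\delta_n\le\eps_m\eps_n$. For even $n$ we have the following criterion. The essential point is that it imposes no condition involving the indices $m>n$.

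\begin{lemma}\label{lem:insert}
Let $n\notin I$ be even. Suppose that there are $v,\bar v\in X$ for which the following angles are defined and satisfy
\begin{equation}\label{eq:ready}
\begin{gathered}
\ca_y(v,\bar v)>\pi-\delta_n,\qquad\ca_y(\bar v,a_n)>\pi-r_n,\\
\ca_y(v,p_m)+\ca_y(\bar v,p_m)>\pi-\delta_n\quad\text{for all }m\in I\text{ with }m<n.
\end{gathered}
\end{equation}
Then $n$ can be inserted at $y$.
\end{lemma}

\begin{proof}
By (A4) we may assume that $v$ is joined to $y$ by a geodesic. Moving $v$ towards $y$ along it preserves \eqref{eq:ready}, by (A1). Let $m\in I$ be even with $m>n$. Once $v\in U$, (R1) and (A2) give
\[
\ca_v(y,p_m)+\ca_v(y,\bar p_m)<\pi+\delta_m .
\]
For fixed $p\ne y$ we have $\ca_y(v,p)+\ca_v(y,p)\to\pi$ as $v\to y$. So, for $v$ close enough to $y$,
\begin{equation}\label{eq:high}
\ca_y(v,p_m)+\ca_y(v,\bar p_m)>\pi-2\delta_m\quad\text{for all even }m\in I\text{ with }m>n.
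\end{equation}
The inequalities \eqref{eq:ready} and \eqref{eq:high} are strict, so we may perturb $v,\bar v$ to points $p_n,\bar p_n\in D$. Then (R1) holds near $y$.

For odd $m>n$ put $G_{mn}=0$. In this case (R2) holds because $c_m=\delta_m\le\eps_m\eps_n$. For the remaining $m\in I$ put $G_{mn}=c_m\cos\alpha$, where $\alpha=\ca_y(p_n,p_m)$. Let $x\notin D$ be near $y$, and let $\beta$ be the angle between an element of $\uparrow_x^{p_n}$ and an element of $\uparrow_x^{p_m}$. By (A1), $\beta\ge\alpha-o(1)$ as $x\to y$. For the upper bound we use (A1) and (A2), together with \eqref{eq:ready} if $m<n$ and with \eqref{eq:high} if $m>n$:
\begin{align*}
m<n:\quad&\beta\le2\pi-\ca_x(p_n,\bar p_n)-\ca_x(\bar p_n,p_m)\le\alpha+2\delta_n+o(1),\\
m>n:\quad&\beta\le2\pi-\ca_x(p_m,\bar p_m)-\ca_x(\bar p_m,p_n)\le\alpha+3\delta_m+o(1).
\end{align*}
On a small neighbourhood of $y$ we therefore have $|\beta-\alpha|\le4\delta_{\max\{m,n\}}\le\eps_m\eps_n$. This gives (R2).
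\end{proof}

\subsection{Schemes}
We now extend records indefinitely, and average them with partitions of unity.

\begin{definition}
A \emph{scheme} is a rooted tree whose nodes are pairs $(U,R)$, with $R$ a record on $U$. The root, at level $0$, is $X$ with the empty record. A node $(U,R)$ at level $k-1$ has countably many children $(V_j,R_j)$. They come with base points $y_j\in V_j\subset U\cap B(y_j,1/k)$, and with a locally finite continuous partition of unity $(\psi_j)$ on $U$ such that the support of $\psi_j$ in $U$ lies in $V_j$. Each $R_j$ extends $R$ according to the following rule.
\begin{itemize}
\item[(S1)] If $k$ is odd, the index $k$ is inserted. We require $p_k=q_i$ if $k=4i-3$, while $p_k\in D$ is arbitrary if $k\equiv3\pmod4$.
\item[(S2)] If $k$ is even, the smallest even $n\le k$ that can be inserted at $y_j$ is inserted. If there is none, the record is only restricted to $V_j$.
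\end{itemize}
A \emph{finite scheme} is defined in the same way, but stops at some level.
\end{definition}

All indices at level $k$ are at most $k$, so (S1) can be carried out. Open subsets of $X$ are paracompact and Lindel\"of, so every finite scheme can be continued.

The \emph{weight} $\phi_\nu$ of a node $\nu$ is the product of the functions $\psi_j$ along the path from the root to $\nu$, extended by zero. By induction, $\phi_\nu$ is continuous on $X$ and has its support in the open set of $\nu$. The weights at each level form a locally finite partition of unity on $X$. Put
\[
Q^k_x=\sum_{\nu\text{ at level }k}\phi_\nu(x)\,Q_{R_\nu},\qquad Q_x=\sup_kQ^k_x.
\]

\begin{theorem}\label{thm:metric}
For every scheme, $Q$ is a Riemannian metric on $X$, with constants $b_i=\beta_{4i-3}$. It satisfies $Q_x(w)=1$ for every unit tangent $w$ at $x$. In particular, $Q_\gamma(\gamma')=\|\gamma'\|^2$ a.e.\ along every absolutely continuous curve in $X$.
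\end{theorem}

\begin{proof}
Each $Q^k$ is continuous on $X\times\R^\N$, and the sequence is non-decreasing by Lemma \ref{lem:form}. So $Q$ is lower semicontinuous and quadratic. Rule (S1) and \eqref{eq:lower} give $Q_x(w)\ge b_iw_i^2$. For a unit tangent $w$ at $x$, Lemma \ref{lem:form} gives $Q_x(w)\le1$.

Suppose that $Q_x(w)<\rho<1$. Consider the nodes $\nu$ with $\phi_\nu(x)>0$ and $Q_{R_\nu}(w)<\rho$. They form a finitely branching subtree that meets every level. By K\"onig's lemma it contains an infinite branch $(U_k,R_k)$. Denote its index sets by $I_k$ and its base points by $y_k$. Then $x\in U_k$ and $y_k\to x$.

Choose $r\in\{\frac13,\frac14,\dots\}$ with $\cos^2(3r)>\rho$. Since $\|w\|=1$, after possibly replacing $w$ by $-w$ there is $a\in D$ with $w_a<-\cos r$. Choose an even $n$ with
\[
(a_n,r_n)=(a,r),\qquad\delta_n<r,\qquad\beta_n\cos^2(3r)>\rho.
\]
We claim that $n\in I_k$ for large $k$. The set $I_k\cap[1,n)$ is eventually constant. Let $\gamma$ be a curve that defines $w$. By \eqref{eq:limits}, for a small fixed $h$, the points $v=\gamma_h$ and $\bar v=\gamma_{-h}$ satisfy \eqref{eq:ready} at $y=x$ for this eventual set of indices. These are finitely many strict inequalities, so they also hold at $y_k$ for all large $k$. By Lemma \ref{lem:insert}, at every large even level $k$ the index $n$ is either already present or can be inserted at $y_k$. No smaller index is inserted at such a level, so (S2) proves the claim.

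Take $u\in\,\uparrow_x^{p_n}$ and $z\in\,\uparrow_x^a$. By (R1), (A1) and (A2), we have $\angle(u,z)<\delta_n+r<2r$. By \eqref{eq:first-var}, $\angle(z,e_h)<r$ for small $h$. Hence $-w_{p_n}=\lim_h\langle u,e_h\rangle\ge\cos(3r)$. Now \eqref{eq:lower} gives $Q_{R_k}(w)\ge\beta_n\cos^2(3r)>\rho$ for large $k$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take any scheme, and apply Theorem \ref{thm:realize} to the metric $Q$ of Theorem \ref{thm:metric}. For a rectifiable curve parametrized by arc length, $\len(F\circ\gamma)=L_Q(\gamma)=\len(\gamma)$.
\end{proof}

For part (ii) we must rule out shortcuts along curves that are not rectifiable in $X$. We do so by choosing the free points in (S1). For a finite scheme $s$, let $Q^s$ be the form at its last level, and let $L_s(\gamma)=\int Q^s_\gamma(\gamma')^{1/2}\,\d t$. For $x,y\in X$, let $\mathcal K(x,y)$ be the set of curves $[0,1]\to X$ from $x$ to $y$ whose $i$-th coordinate is $d(x,y)b_i^{-1/2}$-Lipschitz for every $i$.

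\begin{lemma}\label{lem:minimax}
Let $X$ be a proper Alexandrov space, $x,y\in X$ and $\eps>0$. Every finite scheme has a finite continuation $s$ such that $L_s\ge d(x,y)-\eps$ on $\mathcal K(x,y)$.
\end{lemma}

\begin{proof}
The curves in $\mathcal K=\mathcal K(x,y)$ stay in one compact ball, on which $\Phi$ is a homeomorphism. So $\mathcal K$ is compact, by the Arzel\`a--Ascoli theorem. On that ball, $Q^s$ involves finitely many coordinates and has continuous coefficients. Hence $L_s$ is bounded and lower semicontinuous on $\mathcal K$.

Let $s_1,\dots,s_m$ be finite continuations of the given scheme, extended to a common depth, and let $t_1,\dots,t_m$ be convex weights. At the first new level, take all their children together, and multiply their partitions of unity by the $t_j$. This is a continuation $s$ with $Q^s=\sum t_jQ^{s_j}$, and so $L_s\ge\sum t_jL_{s_j}$. By Fan's minimax theorem \cite[Theorem 2]{Fan}, it therefore suffices to prove that
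\begin{equation}\label{eq:plan}
\sup_s\int L_s\,\d\pi\ge d(x,y)\quad\text{for every probability measure }\pi\text{ on }\mathcal K.
\end{equation}

Let $\nu$ be the law of $\gamma_t$ under $\pi\otimes\d t$. Let $V(z)$ be the coordinatewise conditional expectation of $\gamma_t'$ given $\gamma_t=z$. By Jensen's inequality,
\[
\int L_s\,\d\pi\ge\int Q^s_z(V(z))^{1/2}\,\d\nu(z).
\]
Moreover, $\int\d\varphi(V)\,\d\nu=\varphi(y)-\varphi(x)$ for cylindrical $\varphi$. Taking coordinate functions for $\varphi$, we see that $\int\|V\|\,\d\nu\ge d(x,y)$.

Suppose first that $\|V\|\in L^1(\nu)$. Take any infinite continuation. By Theorem \ref{thm:metric} and Lemma \ref{lem:super}, $Q^k(V)\uparrow\|V\|^2$ holds $\nu$-a.e. Monotone convergence gives \eqref{eq:plan}.

Suppose now that $\int\|V\|\,\d\nu=\infty$. Fix a level $k\equiv3\pmod4$ beyond the given scheme. There are finitely many disjoint compact sets $K_1,\dots,K_m$ with
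\[
\beta_k^{1/2}\sum_i\int_{K_i}|V_i|\,\d\nu\ge d(x,y).
\]
Continue the scheme to level $k$, choosing each open set at that level to meet at most one $K_i$. If it meets $K_i$, take $p_k=q_i$. Then $Q_z^k(w)\ge\beta_kw_i^2$ for $z\in K_i$, by \eqref{eq:lower}, and \eqref{eq:plan} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Lemma \ref{lem:minimax} successively to all $x,y\in D$ and $\eps=1,\frac12,\frac13,\dots$, adding at least one level each time. We obtain a scheme whose metric satisfies $L_Q\ge d(x,y)$ on $\mathcal K(x,y)$ for all $x,y\in D$. Let $F$ be the corresponding embedding, which is arcwise isometric as in part (i).

Suppose that a curve $\gamma$ from $x\in D$ to $y\in D$ has $\len(F\circ\gamma)<d(x,y)$. The reparametrization $\tilde\gamma$ given by Theorem \ref{thm:realize} belongs to $\mathcal K(x,y)$, because $Q\ge b_iw_i^2$. It has $L_Q(\tilde\gamma)<d(x,y)$, a contradiction. By attaching short geodesics at the ends, we get $\len(F\circ\gamma)\ge d(\gamma_0,\gamma_1)$ for every curve $\gamma\colon[0,1]\to X$. Summing over partitions gives $\len(F\circ\gamma)\ge\len(\gamma)$. So $F$ is path isometric. Finally, $F_1$ is a positive multiple of $\dist_{q_1}$. Hence $F$ is a proper map, and its image is closed.
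\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wass}]
For a proper Alexandrov space, the embedding just constructed satisfies the hypotheses. For a Hilbert space we take a linear isometry.

We first reduce to the case $X=\ell^2$. The map $F$ is $1$-Lipschitz, hence so is $F_\#\colon\PP(X)\to\PP(\ell^2)$. It is a topological embedding, because the growth condition transfers uniform integrability of second moments back to $X$. Suppose that $t\mapsto F_\#\mu_t$ is Lipschitz. By Lisini's theorem \cite{Lis}, it is the curve of marginals of a measure on absolutely continuous curves in $\ell^2$, whose mean square speed at a.e.\ time is the squared speed of $F_\#\mu_t$. Almost all these curves lie in the closed set $F(X)$, and they pull back to curves in $X$ with the same speed. Thus $W_2(\mu_s,\mu_t)$ is at most the length of $F_\#\mu$ on $[s,t]$. So $F_\#$ is path isometric.

On $\PP(\ell^2)$ we use cylinder functions as coordinates, in the spirit of \cite{FSS}. Choose $1$-Lipschitz functions $\varphi_1,\varphi_2,\dots$ on $\ell^2$, each of them a $C_c^\infty$ function of the first $m$ coordinates for some $m$. We require their span to contain a $C^1$-dense subset of $C^\infty_c(\R^m)$ for every $m$. Set
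\[
\Psi_0(\mu)=\Big(1+\int|x|^2\,\d\mu\Big)^{1/2},\qquad\Psi_i(\mu)=\int\varphi_i\,\d\mu\quad(i\ge1).
\]
Convergence of all finite dimensional marginals, together with convergence of second moments, is equivalent to convergence in $W_2$. So $\Psi$ is a topological embedding into $\R^\N$. Define
\[
Q_\mu(w)=\sup_{\xi\in c_{00}}\bigg(2\,\xi\cdot w-\int\Big|\frac{\xi_0\,x}{\Psi_0(\mu)}+\sum_{i\ge1}\xi_i\nabla\varphi_i(x)\Big|^2\d\mu(x)\bigg).
\]
The integral is quadratic in $\xi$ and continuous in $\mu$. Hence $Q$ is a Riemannian metric, with $b_i=1$.

By \cite[Theorem 8.3.1]{AGS}, a continuous curve in $\PP(\ell^2)$ is absolutely continuous exactly when it solves a continuity equation with $\int\|v_t\|_{L^2(\mu_t)}\,\d t<\infty$, and its speed is the least possible value of $\|v_t\|_{L^2(\mu_t)}$. Differentiating $\Psi(\mu_t)$ shows that $L_Q(\mu)\le\len(\mu)$ for absolutely continuous curves.

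Conversely, let $(\mu_t)_{t\in[0,1]}$ have Lipschitz coordinates, with $Q_{\mu_t}(\mu_t')=l^2$ a.e. For finitely many $\xi_i\in C_c^\infty(0,1)$, with $i\ge1$, we have
\[
\Big|\int_0^1\sum_i\xi_i(t)\frac{\d}{\d t}\Psi_i(\mu_t)\,\d t\Big|\le l\,\Big(\int_0^1\!\!\int\Big|\sum_i\xi_i(t)\nabla\varphi_i\Big|^2\d\mu_t\,\d t\Big)^{1/2}.
\]
The Riesz theorem gives a vector field $v$ with $\int_0^1\|v_t\|^2_{L^2(\mu_t)}\,\d t\le l^2$ that solves the continuity equation against these test functions. By density it solves it against all smooth cylinder functions. So $\len(\mu)\le l$. The two inequalities show that the embedding of Theorem \ref{thm:realize} is path isometric.
\end{proof}

\begin{proof}[Proof of the first assertion of Proposition \ref{prop:uih}]
Let $F=(F_j)$ be the embedding, and let $\mu$ be a boundedly finite Radon measure. We use the space ${\rm Der}^2_2(X,\mu)$ of $L^2$-derivations with $L^2$-divergence. By \cite[Theorem 3.1]{NPS}, the space $W^{1,2}(X,\mu)$ is Hilbert if the pointwise norm $|b|$ satisfies the parallelogram law on ${\rm Der}^2_2(X,\mu)$. So it suffices to prove that $|b|^2=\sum_jb(F_j)^2$ holds $\mu$-a.e. After multiplying by a cut-off function, we may assume that $b$ has bounded support.

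Choose coordinates $\Phi=(f_i)$ that include all the $F_j$, and also the distance functions from a dense subset of ${\rm spt}(\mu)$. Put $V_i=b(f_i)$. Then $\|V\|=|b|$, by \cite[Proposition 5.5]{DGPS}. Let $Q(w)$ be the sum of the squares of those coordinates of $w$ that correspond to the $F_j$. Since $F$ is arcwise isometric, $Q$ satisfies the hypothesis of Lemma \ref{lem:super}. Apply that lemma with $\sigma=-{\rm div}(b)\,\mu$, and with $\nu$ the restriction of $\mu$ to a bounded set that contains the support of $b$. It gives the required identity.
\end{proof}

\appendix
\section{Infinitesimal splitting does not imply embeddability}\label{app}

We prove the second assertion of Proposition \ref{prop:uih}. Recall from \cite{NPS} that $X$ is \emph{infinitesimally curve-splitting} if, at almost every time, each blow-up of a unit speed curve is a line that splits off a factor $\R$ of the tangent space. Complete spaces with this property are UIH by \cite[Theorem 1.2]{NPS}.

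Let $H=\R^2\times[0,\infty)$. In the plane at height $2^{-j}$, take the equilateral triangular lattice $\Lambda_j$ of side $s_j=4^{-j}$. We use the same unit directions $e_1,e_2,e_3$ for all $j\ge1$. To each upward-pointing triangle of $\Lambda_j$ attach a tripod with legs of length $s_j/2$, by gluing its three ends to the vertices. Let $X$ be the resulting length space. The tripods create no shortcuts, so $X$ is a proper geodesic space containing $H$ isometrically.

At a point $x\in\partial H$, the tripods that meet $B(x,r)$ have diameter $O(r^2)$. So every tangent at $x$ is a Euclidean half-space, in which all lines split. Every other point has a neighbourhood isometric to an open subset of $\R$ or $\R^3$, apart from the countably many ends and centres of tripods. A unit speed curve avoids these at almost all times. Hence $X$ is infinitesimally curve-splitting.

Suppose that $F\colon X\to\ell^2$ preserves the lengths of rectifiable curves. Then $F$ is $1$-Lipschitz. If $z_1,z_2,z_3$ are the ends of a tripod of $\Lambda_j$ and $c$ is its centre, then
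\[
\sum_{i<k}|F(z_i)-F(z_k)|^2\le3\sum_i|F(z_i)-F(c)|^2\le\tfrac94s_j^2,
\qquad\text{so}\qquad\sum_{i<k}|F(z_i)-F(z_k)|\le\tfrac{3\sqrt3}2s_j .
\]
Every edge of $\Lambda_j$ belongs to exactly one upward-pointing triangle. Fix $h=4^{-l}$ and a unit square $\Omega\subset\partial H$. For $j\ge l$, split each segment $[z,z+he_i]$ with $z\in\Lambda_j$ into lattice edges, and average over the points $z$ lying above $\Omega$. Letting $j\to\infty$, we obtain
\[
\int_\Omega\sum_{i=1}^3\frac{|F(z+he_i)-F(z)|}h\,\d z\le\frac{3\sqrt3}2+O(h).
\]
On the other hand, $F$ preserves the lengths of segments in $\partial H$. So each of the three quotients tends to $1$ for a.e.\ $z$ as $h\to0$, and the integral tends to $3$. This contradiction completes the proof of Proposition \ref{prop:uih}.\qed

\end{document}
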